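\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rspace}   {{\mathbb R}}
\newcommand{\Expect}[1]{{\mathbb E}\left[{#1}\right]}
\newcommand{\Prob}[1]  {{\mathbb P}\left[{#1}\right]}
\newcommand{\Cost}[1]  {{\rm Cost}({#1})}
\newcommand{\Lune}[2]  {{\rm Lune}_{#1}({#2})}
\newcommand{\diff}     {\,{\rm d}}
\newcommand{\aaa}      {{\bf a}}
\newcommand{\bbb}      {{\bf b}}
\newcommand{\ppp}      {{\bf p}}
\newcommand{\yyy}      {{\bf y}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof for the Expected Cost of the Lunar Euclidean Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

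\begin{document}

\begin{abstract}
  Draganov, Edelsbrunner, Rosenmeier, and Saghafian \cite{DERS26} recently introduced the lunar Euclidean minimum spanning tree of points with $s+1$ colors.
  They proved that for $n$ random and randomly colored points in $[0,1]^2$, its expected cost divided by $\sqrt{n}$ has a limit.
  We give a short and elementary proof of this theorem, for any number of colors and any color probabilities.
  It counts connected components by giving each lune the reciprocal of the size of its component as a weight, and then applies dominated convergence.
  The proof also yields an integral formula for the limit, and it works in every dimension $d \geq 2$.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:1}

Given finitely many points in $\Rspace^2$, each with one of $s+1$ colors, consider the locations that have a point of every color within distance $r$.
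This region is a union of convex \emph{lunes}, one for each way of choosing a point per color.
As $r$ increases, components of the region appear and merge.
The \emph{lunar Euclidean minimum spanning tree} (or lunar EMST) of \cite{DERS26} records these events, and its \emph{cost} is twice the total lifetime of the components, not counting the one that lives forever.
For one color, this is the length of the standard EMST.
For more colors, it is twice the $1$-norm of a chromatic persistence diagram; see \cite{CDES26,DERS25,DERS26}.

\smallskip
The expected length of the EMST of $n$ random points in the unit square is asymptotic to a constant times $\sqrt{n}$, a result that goes back to Beardwood, Halton, and Hammersley \cite{BHH59} and to Steele \cite{Ste88}.
The main theorem of \cite{DERS26} extends it to the lunar EMST, and we know of no other proof for $s \geq 1$.
That proof uses the theory of Euclidean functionals \cite{Yuk98}.
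It constructs a sub-additive and a super-additive variant of the tree, compares their costs with the original, and bounds the effect of removing a point.
The estimates rest on a classification of the critical cells in an overlay of Voronoi tessellations, and on the integral geometry of weighted and unweighted Poisson--Delaunay mosaics.

\smallskip
The proof in this paper needs none of these tools.
The cost is an integral, over $r$, of the number of components, and this number is the total weight of the lunes if each of the $N$ lunes in a component gets weight $1/N$.
Up to a small error, the weight depends only on nearby points, so its expectation converges.
What remains is to control large radii, and here it pays to keep all lunes, including the redundant ones.
Scaling to one point per unit area, there are on the order of $r^{2s}$ lunes per unit area, while a typical lune meets on the order of $r^{2s+2}$ others.
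This suggests $O(r^{-2})$ components per unit area, which is integrable at infinity, and a double-counting argument confirms it.
Beyond basic measure theory, the only result we quote is the Poisson limit of the binomial distribution.

\smallskip
The ingredients have a history in the uncolored setting.
Closest is the work of Avram and Bertsimas \cite{AvBe92}, who obtain a series for the constant of the standard EMST by integrating the number of components and sorting the components by size.
For $s=0$, our formula is their series written as an expectation.
Counting components by reciprocal sizes is standard in percolation and for random geometric graphs \cite{Gri99,Pen03}, and Chazelle, Rubinfeld, and Trevisan \cite{CRT05} combine it with a truncated search to estimate the weight of a minimum spanning tree.
Passing to a Poisson process around a typical point is the method of Aldous and Steele \cite{AlSt92} and of Penrose and Yukich \cite{PeYu03}.
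For one color, Vecer \cite{Vec26} uses the degree of a vertex to dominate the component integral in the limit of high dimensions.
What we add is the application of these ideas to tuples of points, and the bound in Section~\ref{sec:4.3}, which compensates for the large number of such tuples.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} expresses the cost in terms of weights.
Section~\ref{sec:3} describes the random points and a formula for sums over their tuples.
Section~\ref{sec:4} states and proves the theorem.
Section~\ref{sec:5} closes with two questions.


\section{From Costs to Weights}
\label{sec:2}

This section is deterministic.
It recalls the cost of the lunar EMST and rewrites it in terms of weights that can be approximated locally.

\subsection{Lunes and their Components}
\label{sec:2.1}

Fix an integer $s \geq 0$.
A \emph{colored set} is a list $A = (A_0, \ldots, A_s)$ of locally finite sets in $\Rspace^2$.
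A \emph{tuple} is a list of points, $\aaa = (a_0, \ldots, a_s)$, and $T(A) = A_0 \times \ldots \times A_s$ is the set of tuples of $A$.
Writing $D_r(a)$ for the closed disk with center $a$ and radius $r$, the \emph{lune} of a tuple is $\Lune{r}{\aaa} = D_r(a_0) \cap \ldots \cap D_r(a_s)$.

\smallskip
For finite $A$, let $\beta_r(A)$ be the number of connected components of the union of the $\Lune{r}{\aaa}$ with $\aaa \in T(A)$.
As $r$ increases, new components appear at radii $b_0 \leq \ldots \leq b_m$, and components merge at radii $d_1 \leq \ldots \leq d_m$, both listed with multiplicity.
Thus $\beta_r(A) = \#\{i \mid b_i \leq r\} - \#\{i \mid d_i \leq r\}$.
As defined in \cite[Section~2.1]{DERS26}, the cost of the lunar EMST is
\begin{align}
  \Cost{A} &= 2 \sum\nolimits_{i=1}^m (d_i - b_i) .
\end{align}
If a color is missing, then there are no lunes and the cost is $0$.

\begin{lemma}
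  \label{lem:integral}
  Let $A$ be a finite colored set inside a square of diameter $R$.
  Then
  \begin{align}
    0 &\leq 2 \int_0^R \beta_r(A) \diff r - \Cost{A} \leq 2R .
  \end{align}
\end{lemma}
\begin{proof}
  We may assume that no color is missing.
  For $r \geq R$, every lune is a convex set that contains the square, so the union is connected.
  Hence, all $b_i$ and $d_i$ lie in $[0,R]$, and the integral equals
  $\sum_{i=0}^m (R-b_i) - \sum_{i=1}^m (R-d_i) = \frac{1}{2} \Cost{A} + R - b_0$.
\end{proof}

\subsection{The Weight of a Tuple}
\label{sec:2.2}

Let $G_r(A)$ be the graph whose nodes are the tuples of $A$ with non-empty lunes at radius $r$, and whose arcs connect the nodes whose lunes intersect.
Different tuples are different nodes, even if their lunes coincide.
We write $A \cup \aaa$ and $A \setminus \aaa$ for the colored sets obtained by adding $a_i$ to $A_i$ and removing $a_i$ from $A_i$, respectively, for every $i$.

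\begin{definition}
  \label{dfn:weight}
  Let $\aaa$ be a tuple and $B$ a colored set.
  If $\Lune{r}{\aaa} \neq \emptyset$, the \emph{weight} of $\aaa$ is $w_r(\aaa, B) = 1/N$, in which $N$ is the number of nodes in the component of $\aaa$ in $G_r(B \cup \aaa)$, and $1/\infty = 0$.
  Otherwise, $w_r(\aaa, B) = 0$.
\end{definition}

Lunes are compact and convex, so for finite $A$, the components of their union correspond to the components of $G_r(A)$.
The weights in each component add up to $1$, and therefore
\begin{align}
  \beta_r(A) &= \sum\nolimits_{\aaa \in T(A)} w_r(\aaa, A \setminus \aaa) .
  \label{eqn:weights}
\end{align}
A component may extend far from $\aaa$, but only if the weight is small.

\begin{lemma}
  \label{lem:locality}
  Fix $r > 0$, a tuple $\aaa$, and an integer $k \geq 1$.
  Then $\max \{ w_r(\aaa, B), 1/k \}$ is determined by the points of $B$ in $D_{2kr}(a_0)$ and their colors.
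\end{lemma}
\begin{proof}
  We may assume $\Lune{r}{\aaa} \neq \emptyset$.
  Let $N$ be as in Definition~\ref{dfn:weight}, and let $N_k$ count the nodes that can be reached from $\aaa$ along paths of at most $k$ arcs.
  If two lunes intersect, then all points of the two tuples are within distance $2r$ of each other.
  Hence, these paths use only points in $D_{2kr}(a_0)$, so $N_k$ is determined by the colored points in this disk.
  Either $N = N_k$, or some shortest path from $\aaa$ has more than $k$ arcs, in which case $N \geq N_k > k$.
  In both cases, $\max \{1/N, 1/k\} = \max \{1/N_k, 1/k\}$.
\end{proof}

Since $N_k$ is a finite count defined by Borel conditions, and $N = \lim_k N_k$, we also see that the weight is jointly measurable in $r$, $\aaa$, and $B$.


\section{Randomly Colored Points}
\label{sec:3}

Fix probabilities $\ppp = (p_0, \ldots, p_s)$ with sum $1$.
A set is \emph{randomly colored} if each of its points independently gets color $i$ with probability $p_i$.
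For $n \geq s+1$, we work in the square $Q_n = [0, \sqrt{n}]^2$ of area $n$, and we use three randomly colored sets:
\smallskip \begin{itemize}
  \item $X_n$ consists of $n$ independent uniform points in $Q_n$;
  \item $Y_n$ consists of $n-s-1$ independent uniform points in $Q_n$;
  \item $P$ is a stationary Poisson point process with intensity $1$ in $\Rspace^2$.
\end{itemize} \smallskip
Recall that the number of points of $P$ in a disk $D$ has the Poisson distribution whose mean is the area, $|D|$, and that given this number, the points are independent and uniform in $D$.
Set
\begin{align}
  \lambda_n &= p_0 p_1 \cdots p_s \cdot \frac{n (n-1) \cdots (n-s)}{n^{s+1}} ,
\end{align}
and note that $\lambda_n \leq 1$ and $\lambda_n \to p_0 p_1 \cdots p_s$.
We will use the following standard identity twice.

\begin{lemma}
  \label{lem:sampling}
  For every measurable function $g \geq 0$ of a tuple and a colored set,
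  \begin{align}
    \Expect{\sum\nolimits_{\aaa \in T(X_n)} g(\aaa, X_n \setminus \aaa)}
      &= \lambda_n \int_{Q_n^{s+1}} \Expect{g(\aaa, Y_n)} \diff \aaa .
  \end{align}
\end{lemma}
\begin{proof}
  There are $n(n-1) \cdots (n-s)$ ordered choices of $s+1$ of the $n$ points.
  Each has the colors $0, 1, \ldots, s$, in this order, with probability $p_0 p_1 \cdots p_s$.
  Given that it does, its position has density $n^{-(s+1)}$ on $Q_n^{s+1}$, and the remaining points form an independent copy of $Y_n$.
\end{proof}


\section{Main Theorem}
\label{sec:4}

This section reduces the theorem to two properties of the expected weight and then verifies them.

\subsection{Statement and Proof Strategy}
\label{sec:4.1}

We write $\yyy = (0, y_1, \ldots, y_s)$ for a tuple whose first point is the origin, and $x + \yyy$ for its translate by $x \in \Rspace^2$.
Integrals over $\yyy$ range over all $(y_1, \ldots, y_s) \in (\Rspace^2)^s$; for $s=0$, they are evaluations at $\yyy = (0)$.
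The following statement contains Theorem~4.1 of \cite{DERS26}, which is the case of equal probabilities, as well as Corollary~4.4 of that paper.

\begin{theorem}
  \label{thm:main}
  Let $s \geq 0$ be an integer, and $A$ a set of $n$ independent uniform points in $[0,1]^2$, randomly colored with probabilities $\ppp = (p_0, \ldots, p_s)$.
  Then
  \begin{align}
    \lim_{n \to \infty} \frac{\Expect{\Cost{A}}}{\sqrt{n}}
      &= 2 p_0 p_1 \cdots p_s \int_0^\infty \!\! \int \Expect{w_r(\yyy, P)} \diff \yyy \diff r .
    \label{eqn:main}
  \end{align}
  This constant, $c_s^\ppp$, is finite, and it is positive if all $p_i$ are.
\end{theorem}

To prepare the proof, define $F_n(r, \aaa) = \lambda_n \Expect{w_r(\aaa, Y_n)}$ if $r \leq \sqrt{2n}$ and $\aaa \in Q_n^{s+1}$, and $F_n(r, \aaa) = 0$ otherwise.
Sections~\ref{sec:4.2} and \ref{sec:4.3} establish two conditions:
\medskip \begin{itemize}
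  \item[I] \textbf{convergence:} $F_n(r, \sqrt{n} u + \yyy) \to p_0 p_1 \cdots p_s \, \Expect{w_r(\yyy, P)}$, for all $r > 0$, $u \in (0,1)^2$, and $\yyy$;
  \smallskip
  \item[II] \textbf{decay:} $F_n(r, \aaa) \leq \min \{ 1, 2/r^2 \}^{s+1}$, for all $n$, $r > 0$, and $\aaa$.
\end{itemize} \medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Scaling $A$ by $\sqrt{n}$ gives a copy of $X_n$ and multiplies the cost by $\sqrt{n}$.
  We apply Lemma~\ref{lem:integral} with $R = \sqrt{2n}$, then \eqref{eqn:weights} together with Lemma~\ref{lem:sampling}, and finally substitute $\aaa = \sqrt{n} u + \yyy$, for which $\diff \aaa = n \diff u \diff \yyy$:
  \begin{align}
    \frac{\Expect{\Cost{A}}}{\sqrt{n}} = \frac{\Expect{\Cost{X_n}}}{n}
      &= \frac{2}{n} \int_0^{\sqrt{2n}} \Expect{\beta_r(X_n)} \diff r + O(n^{-1/2}) \nonumber \\
      &= \frac{2}{n} \int_0^\infty \!\! \int_{Q_n^{s+1}} F_n(r, \aaa) \diff \aaa \diff r + O(n^{-1/2}) \nonumber \\
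      &= 2 \int_0^\infty \!\! \int \! \int_{(0,1)^2} F_n(r, \sqrt{n} u + \yyy) \diff u \diff \yyy \diff r + O(n^{-1/2}) .
    \label{eqn:triple}
  \end{align}
  The lune is empty, and the last integrand is $0$, unless $y_1, \ldots, y_s \in D_{2r}(0)$.
  By Condition~II, the integrand is thus bounded by a function that does not depend on $n$ and whose integral is
  \begin{align}
    \int_0^\infty (4 \pi r^2)^s \min \{1, 2/r^2\}^{s+1} \diff r
      &\leq (8 \pi)^s \int_0^\infty \min \{1, 2/r^2\} \diff r < \infty .
    \label{eqn:majorant}
  \end{align}
  Condition~I and dominated convergence now give \eqref{eqn:main}, with a finite limit.

  \smallskip
  For positivity, suppose $y_1, \ldots, y_s \in D_r(0)$, so the lune of $\yyy$ contains the origin.
  With probability $e^{-4 \pi r^2}$, no point of $P$ lies in $D_{2r}(0)$, in which case $\yyy$ is an isolated node and has weight $1$.
  The inner integral in \eqref{eqn:main} is therefore at least $(\pi r^2)^s e^{-4 \pi r^2} > 0$.
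\end{proof}

\subsection{The Expected Weight Converges}
\label{sec:4.2}

Inside a fixed disk, many uniform points resemble a Poisson point process, and by Lemma~\ref{lem:locality}, a fixed disk is all we need to look at.

\begin{lemma}
  \label{lem:convergence}
  The functions $F_n$ satisfy Condition~I.
\end{lemma}
\begin{proof}
  Fix $r$, $u$, $\yyy$, and let $Z_n$ be the translate of $Y_n$ by $-\sqrt{n} u$.
  Since $u$ is interior to the unit square, the translated square, $Q_n - \sqrt{n} u$, contains any given bounded set once $n$ is large enough.
  Weights are invariant under translation, so $F_n(r, \sqrt{n} u + \yyy) = \lambda_n \Expect{w_r(\yyy, Z_n)}$ for large $n$.
  It remains to show that $\Expect{w_r(\yyy, Z_n)}$ tends to $\Expect{w_r(\yyy, P)}$.

  \smallskip
  Fix $k \geq 1$, and set $D = D_{2kr}(0)$ and $h(B) = \max \{ w_r(\yyy, B), 1/k \}$.
  Let $J_n$ and $J$ be the numbers of points of $Z_n$ and $P$ in $D$.
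  For large $n$, the variable $J_n$ is binomial with $n-s-1$ trials and success probability $|D|/n$, so $\Prob{J_n = j} \to \Prob{J = j}$ for every $j$.
  Given that $D$ contains $j$ points, these points are independent, uniform in $D$, and randomly colored, both for $Z_n$ and for $P$.
  By Lemma~\ref{lem:locality}, they determine the value of $h$, which lies in $[0,1]$.
  Hence,
  \begin{align}
    \left| \Expect{h(Z_n)} - \Expect{h(P)} \right|
      &\leq \sum\nolimits_{j \geq 0} \left| \Prob{J_n = j} - \Prob{J = j} \right| ,
  \end{align}
  and the sum goes to $0$ by Scheff\'e's lemma.
  Since $0 \leq h(B) - w_r(\yyy, B) \leq 1/k$ for all $B$, we get
  $\limsup_{n} \left| \Expect{w_r(\yyy, Z_n)} - \Expect{w_r(\yyy, P)} \right| \leq 1/k$.
  This holds for every $k$, which proves the claim.
\end{proof}

\subsection{The Expected Weight Decays with the Radius}
\label{sec:4.3}

The tuples inside a square of diameter $r$ all belong to one component, so they share at most one unit of weight.
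We compare a given tuple with those in a nearby such square.

\begin{lemma}
  \label{lem:decay}
  The functions $F_n$ satisfy Condition~II.
\end{lemma}
\begin{proof}
  We have $F_n \leq 1$ because $\lambda_n$ and the weights are at most $1$.
  For the other bound, we may assume $r \leq \sqrt{2n}$, $\aaa \in Q_n^{s+1}$, and $\Lune{r}{\aaa} \neq \emptyset$.
  Take a point of this lune and replace each of its coordinates by the nearest number in $[0, \sqrt{n}]$.
  This does not increase the distance to any $a_i$, so we get a point $x \in \Lune{r}{\aaa} \cap Q_n$.
  Since $r / \sqrt{2} \leq \sqrt{n}$, there is an axis-parallel square $S$ of side length $r / \sqrt{2}$ with $x \in S \subseteq Q_n$.
  Its diameter is $r$, its area is $r^2/2$, and it does not depend on the random points.
  For a colored set $B$, define
  \begin{align}
    v(B) &= \prod\nolimits_{i=0}^s \frac{1}{1 + \# (B_i \cap S)} .
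  \end{align}
  Choosing for each $i$ either $a_i$ or a point of $B_i \cap S$, we get a tuple whose lune contains $x$, and which therefore belongs to the component of $\aaa$ in $G_r(B \cup \aaa)$.
  If $a_i \notin B_i$ for all $i$, then there are $1/v(B)$ such tuples.
  Hence, $w_r(\aaa, Y_n) \leq v(Y_n)$ almost surely.

  \smallskip
  Now let $M$ be the number of tuples of $X_n$ in $S^{s+1}$.
  Each such tuple, $\bbb$, satisfies $v(X_n \setminus \bbb) = 1/M$, so these values add up to $1$, or to $0$ if $M = 0$.
  Apply Lemma~\ref{lem:sampling} with $g(\bbb, B) = v(B)$ for $\bbb \in S^{s+1}$, and $g(\bbb, B) = 0$ otherwise.
  This gives
  \begin{align}
    \lambda_n \, (r^2/2)^{s+1} \, \Expect{v(Y_n)} &= \Prob{M \geq 1} \leq 1 ,
  \end{align}
  and therefore $F_n(r, \aaa) \leq \lambda_n \Expect{v(Y_n)} \leq (2/r^2)^{s+1}$.
\end{proof}

With Lemmas~\ref{lem:convergence} and \ref{lem:decay}, the proof of Theorem~\ref{thm:main} is complete.

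\begin{remark}
  The same proof applies to points in $[0,1]^d$, for any $d \geq 2$, with balls and cubes in place of disks and squares.
  The cube $Q_n$ now has side length $n^{1/d}$ and diameter $R = \sqrt{d} \, n^{1/d}$, so the error term in \eqref{eqn:triple} becomes $O(n^{1/d-1})$.
  The cube $S$ has side length $r / \sqrt{d}$, so $2/r^2$ becomes $(\sqrt{d}/r)^d$ in Condition~II.
  The relevant tuples $\yyy$ fill a volume of $O(r^{ds})$, so the integrand in \eqref{eqn:majorant} is $O(\min \{1, r^{-d}\})$, which is again integrable.
  Hence, $\Expect{\Cost{A}} / n^{1-1/d}$ converges to the right-hand side of \eqref{eqn:main}, read in $\Rspace^d$.
  This answers the third question in \cite[Section~5]{DERS26} for homology of degree $0$.
\end{remark}


\section{Discussion}
\label{sec:5}

This paper derives the asymptotic cost of the random lunar EMST from two facts about lunes: tuples with intersecting lunes are close to each other, and tuples within distance $r$ of a common point have intersecting lunes.
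The first fact gives convergence for each radius, and the second gives an integrable bound.
Because this bound holds throughout the square and for exactly $n$ points, the boundary needs no separate estimate, and there is no need to transfer the result from a Poisson number of points.
We end with two questions.
\smallskip \begin{itemize}
  \item The experiments reported in \cite{DERS25,DERS26} suggest that the constant is about $0.351$ for two equally likely colors.
  Restricting \eqref{eqn:main} to components with at most $k$ nodes gives lower bounds that converge to $c_s^\ppp$ as $k$ grows.
  Can they be evaluated far enough to come close to this value?

  \smallskip
  \item The identity \eqref{eqn:weights} is specific to connected components.
  Are there equally simple weights for the Betti numbers of positive degree of a union of lunes in $\Rspace^d$?
\end{itemize}


\end{document}
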